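\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\zt}{\zeta}
\newcommand{\te}{\tilde e}
\newcommand{\nb}{\mathbf{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal twist and normal ordering\\ of the extremal projector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

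\begin{abstract}
Mudrov showed that the contravariant form on singular vectors in a tensor product of irreducible highest weight modules over a quantum group is inverted by the shifted extremal projector, whenever the projector can be regularized. We give a short proof of this theorem. It rests on the fact that, for suitably scaled root vectors, normal ordering of the product formula for the projector creates no Cartan elements.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37.}

\section{Introduction}

This note returns to the main result of Mudrov's paper \cite{M2}. Let $V$ and $Z$ be irreducible highest weight modules over the quantum group $U_q(\g)$ of a semi-simple Lie algebra $\g$. By \cite{M1}, complete reducibility of $V\tp Z$ is governed by the contravariant form on its singular vectors. These vectors are parameterized by a subspace $V^+_Z\subset V$, on which the form is represented by an operator $\theta_{V,Z}$, the extremal twist. Proposition 3.1 and Theorem 3.2 of \cite{M2} identify the inverse of $\theta_{V,Z}$ with the extremal projector $p_\g(\zt)$ shifted by the highest weight $\zt$ of $Z$, under a regularity assumption. For Verma modules $Z$, this relation goes back to Etingof and Varchenko \cite{EV}; see also Khoroshkin \cite{Kh}.

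The main work in \cite{M2} is to compute a matrix element of the projector on $V\tp Z$ with respect to the second factor. This is done with commutation relations for the Cartan--Weyl basis, with coproducts of compound root vectors obtained from factors of the R-matrix, and with a vanishing statement for the Harish-Chandra projection.

We replace these three steps with one observation. Rescale the positive root vectors to $\te_\mu=-q^{-h_\mu}e_\mu$. Then each monomial in the product formula for the projector is a sum of terms $ab$, where $a$ is a polynomial in the simple $f_\al$ and $b$ is a polynomial in the simple $\te_\al$, with nothing in between. The matrix element of such a term is read off from the coproduct of the simple generators. The observation itself comes from iterating an inclusion for a single braid automorphism, which we check from the defining relations.

The inversion then follows from one pairing identity, which replaces the two cases treated in \cite{M2}. We do not need the projector to be idempotent, self-adjoint, or independent of the normal order. The identity also shows that the two forms, which in \cite{M2} are non-degenerate simultaneously, are always non-degenerate under the assumption made there. An effect of this kind is mentioned in \cite{M3}, and we claim no priority for it.

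Several ingredients are borrowed. The parametrization of singular vectors and the reducibility criterion are from \cite{M1}; we include short proofs of what we use. Pairing the projector with a singular vector is a step in \cite{M2}. It reflects the familiar role of the projector as the inverse of the map from invariants to coinvariants, cf. \cite{KO,HW}. The inclusion for one braid automorphism is a variant of the computations in \cite{L}, Section 38.1. For Lie (super)algebras, normally ordered expansions of the projector can also be derived from the Casimir element \cite{Kh,H}. We work directly with the product formula, in terms of which the regularity assumption is stated.

\section{Quantized universal enveloping algebras}

We keep the conventions of \cite{M2}. Let $\g$ be a complex semi-simple Lie algebra with Cartan subalgebra $\h$, positive roots $\Rm^+$ and simple roots $\Pi$. The invariant inner product on $\h^*$ is taken rational on roots. We write $\mu^\vee=2\mu/(\mu,\mu)$, and $\rho$ is the half-sum of positive roots. The parameter $q\in\C^\times$ is not a root of unity, and a value of $\log q$ is fixed. Put $q_\mu=q^{(\mu,\mu)/2}$ and $[z]_q=\frac{q^z-q^{-z}}{q-q^{-1}}$.

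The algebra $U_q(\g)$ has generators $e_\al,f_\al,q^{\pm h_\al}$, $\al\in\Pi$, subject to the q-Serre relations and
$$
q^{h_\al}e_\bt=q^{(\al,\bt)}e_\bt q^{h_\al},\quad
q^{h_\al}f_\bt=q^{-(\al,\bt)}f_\bt q^{h_\al},\quad
[e_\al,f_\bt]=\dt_{\al,\bt}\frac{q^{h_\al}-q^{-h_\al}}{q_\al-q_\al^{-1}}.
$$
The elements $q^{h_\al}$ are group-like, and
$$
\Delta(f_\al)=f_\al\tp 1+q^{-h_\al}\tp f_\al,\qquad
\Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al .
$$
Let $\gm$ be the antipode and $\si$ the involutive automorphism that exchanges $e_\al$ with $f_\al$ and inverts $q^{h_\al}$. Then $\omega=\gm^{-1}\circ\si$ is an involutive anti-automorphism, which fixes $q^{h_\al}$ and preserves $\Delta$. We will work with the generators
\begin{equation}\label{te}
\te_\al=\omega(f_\al)=-q^{-h_\al}e_\al,\qquad
\Delta(\te_\al)=\te_\al\tp 1+q^{-h_\al}\tp\te_\al .
\end{equation}
Denote by $U^-$, $U^+$, $\tilde U^+$ the unital subalgebras generated by the $f_\al$, the $e_\al$, and the $\te_\al$, respectively. Moving the Cartan factors to the left in a monomial shows that
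\begin{equation}\label{rescale}
q^{-h_\bt}x\in\tilde U^+\quad\mbox{for every $x\in U^+$ of weight $\bt$.}
\end{equation}
A product of subspaces in $U_q(\g)$ means the linear span of products of their elements.

\subsection{Contravariant form and extremal twist}

From now on, $V$ and $Z$ are irreducible highest weight modules with highest vectors $1_V$ and $1_Z$, and $\zt$ is the weight of $1_Z$. Each of them carries a non-degenerate symmetric bilinear form satisfying $\langle xv,w\rangle=\langle v,\omega(x)w\rangle$, normalized to $1$ on the highest vector. Distinct weight spaces are orthogonal. The product of the two forms is a contravariant form on $V\tp Z$, called canonical. Let $(V\tp Z)^+$ be the space of singular vectors, that is, the joint kernel of the $e_\al$, or equivalently of the $\te_\al$.

Consider the mutually adjoint maps
$$
\iota\colon V\to V\tp Z,\quad v\mapsto v\tp 1_Z,\qquad
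\bar\dt\colon V\tp Z\to V,\quad v\tp z\mapsto \langle 1_Z,z\rangle v .
$$
Since $\te_\al1_Z=0$ and $\langle 1_Z,f_\al z\rangle=0$, the coproducts of $\te_\al$ and $f_\al$ give $\te_\al\iota=\iota\te_\al$ and $\bar\dt f_\al=f_\al\bar\dt$. Together with $\bar\dt\iota=\id$, this yields
\begin{equation}\label{compress}
\bar\dt\bigl(x(v\tp 1_Z)\bigr)=xv\qquad\mbox{for all } x\in U^-\tilde U^+,\ v\in V .
\end{equation}

Let $I^-_Z\subset U^-$ be the annihilator of $1_Z$. Let $V^+_Z\subset V$ be the subspace killed by $I^+_Z=\si(I^-_Z)$, and $V_Z^\perp$ its orthogonal complement. Choose any subspace ${}^+\!V_Z$ with $V={}^+\!V_Z\oplus V_Z^\perp$. The form on $V$ restricts to a non-degenerate pairing between ${}^+\!V_Z$ and $V^+_Z$.

Pick weight elements $x_j\in U^-$ such that the vectors $z_j=x_j1_Z$ form an orthonormal basis of $Z$, and put
$$
\Fc=\sum_j\si(x_j)\tp x_j,\qquad
\Theta_Z=\gm^{-1}(\Fc_2)\Fc_1=\sum_j\gm^{-1}(x_j)\si(x_j).
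$$
Only finitely many $\si(x_j)$ act non-trivially on a given vector of $V$. The extremal twist $\theta_{V,Z}\colon V^+_Z\to{}^+\!V_Z$ is $\Theta_Z$ followed by the projection along $V^\perp_Z$. As $\omega\circ\gm^{-1}=\si$, it is determined by
\begin{equation}\label{twist}
\langle\theta_{V,Z}(v),w\rangle=\sum_j\langle\si(x_j)v,\si(x_j)w\rangle,\qquad v,w\in V^+_Z .
\end{equation}
This is the definition of \cite{M1,M2}, where $\Fc$ is described as a lift of the inverse invariant pairing of $Z$. Any other lift differs from $\Fc$ by terms from $I^+_Z\tp U^-+U^+\tp I^-_Z$, which do not affect (\ref{twist}).

\begin{propn}[\cite{M1}]\label{param}
The map $\bar\dt$ is a bijection from $(V\tp Z)^+$ onto $V^+_Z$. Its inverse $\dt$ satisfies $\langle\dt(v),\dt(w)\rangle=\langle\theta_{V,Z}(v),w\rangle$ for all $v,w\in V^+_Z$.
\end{propn}

\begin{proof}
For $u\in V\tp Z$, let $\psi_u(z)\in V$ be the result of pairing the second factor of $u$ with $z\in Z$. Then $u=\sum_j\psi_u(z_j)\tp z_j$ and $\bar\dt(u)=\psi_u(1_Z)$. By (\ref{te}),
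$$
\psi_{\te_\al u}(z)=\te_\al\psi_u(z)+q^{-h_\al}\psi_u(f_\al z)
=q^{-h_\al}\bigl(\psi_u(f_\al z)-e_\al\psi_u(z)\bigr).
$$
So $u$ is singular if and only if $\psi_u(x1_Z)=\si(x)\bar\dt(u)$ for all $x\in U^-$. In particular, a singular $u$ is determined by $\bar\dt(u)$, and $\bar\dt(u)\in V^+_Z$.

Conversely, for $v\in V^+_Z$ the map $x1_Z\mapsto\si(x)v$ is well defined. It equals $\psi_u$ for the finite sum $u=\sum_j\si(x_j)v\tp z_j$, which is therefore singular with $\bar\dt(u)=v$. Thus $\dt(v)=\sum_j\si(x_j)v\tp z_j$, and the last assertion is (\ref{twist}).
\end{proof}

\subsection{Braid automorphisms and root vectors}

For $\al\in\Pi$, Lusztig's automorphism $T_\al$ of $U_q(\g)$ acts on the elements $q^{h_\bt}$ by the simple reflection $\si_\al$ and sends $e_\al$ to $-f_\al q^{h_\al}$. On $U^-$ it is given by
\begin{equation}\label{T}
T_\al(f_\al)=\te_\al,\qquad
T_\al(f_\bt)=\sum_{k=0}^{m}\frac{(-1)^{m-k}q_\al^{k}}{[k]_{q_\al}!\,[m-k]_{q_\al}!}\,f_\al^kf_\bt f_\al^{m-k},
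\end{equation}
where $\bt\neq\al$ and $m=-(\bt,\al^\vee)$.

Fix a reduced decomposition $\si_{\al_1}\cdots\si_{\al_N}$ of the longest element of the Weyl group. It defines a normal order $\mu^1,\ldots,\mu^N$ on $\Rm^+$ by $\mu^k=\si_{\al_1}\cdots\si_{\al_{k-1}}(\al_k)$. Set $S_0=\id$, $S_k=T_{\al_1}\cdots T_{\al_k}$, and
$$
e_{\mu^k}=S_{k-1}(e_{\al_k}),\qquad f_{\mu^k}=S_{k-1}(f_{\al_k}),\qquad
\te_{\mu^k}=S_{k-1}(\te_{\al_k})=-q^{-h_{\mu^k}}e_{\mu^k}.
$$
We take from the textbooks that the $T_\al$ exist, and that $e_\mu\in U^+$ and $f_\mu\in U^-$, with weights $\mu$ and $-\mu$; see \cite{CP}, Section 8.1, or \cite{J}, Chapter 8. By (\ref{rescale}), $\te_\mu\in\tilde U^+$ for all $\mu\in\Rm^+$.

\subsection{An ordering property of root vectors}

\begin{lemma}\label{onestep}
For every $\al\in\Pi$, one has $T_\al(U^-)\subset U^-\C[\te_\al]$.
\end{lemma}

\begin{proof}
Write $e,f,\te,K,r$ for $e_\al,f_\al,\te_\al,q^{h_\al},q_\al$. For a simple root $\bt\neq\al$ and $m=-(\bt,\al^\vee)$, define
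$$
y_0=f_\bt,\qquad y_{k+1}=y_kf-r^{m-2k}fy_k .
$$
Then $Ky_k=r^{m-2k}y_kK$. By the q-binomial formula and (\ref{T}), $y_m=(-1)^m[m]_r!\,T_\al(f_\bt)$.

We claim that $[e,y_k]=b_kKy_{k-1}$ for some scalars $b_k$. This holds for $k=0$ with $b_0=0$ and $y_{-1}=0$. Assuming it for $k$, we get
\begin{align*}
[e,y_{k+1}]&=b_kK\bigl(y_{k-1}f-r^{m-2k+2}fy_{k-1}\bigr)+y_k[e,f]-r^{m-2k}[e,f]y_k\\
&=\bigl(b_k-[m-2k]_r\bigr)Ky_k,
\end{align*}
because the terms with $K^{-1}$ cancel. Multiplying the claimed relation by $-K^{-1}$ gives
$$
\te y_k=r^{2k-m}y_k\te-b_ky_{k-1}.
$$
Let $A\subset U^-$ be the unital subalgebra generated by the $y_k$, for all $k$ and all $\bt\neq\al$. The last relation shows that $A\,\C[\te]$ is a subalgebra. It contains $T_\al(f_\al)=\te$ and all $T_\al(f_\bt)$, hence it contains $T_\al(U^-)$.
\end{proof}

For $\nb=(n_1,\ldots,n_N)\in\Z_+^N$ put
$$
F_\nb=f_{\mu^1}^{n_1}\te_{\mu^1}^{\,n_1}\,f_{\mu^2}^{n_2}\te_{\mu^2}^{\,n_2}\cdots f_{\mu^N}^{n_N}\te_{\mu^N}^{\,n_N}.
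$$

\begin{propn}\label{order}
Every $F_\nb$ belongs to $U^-\tilde U^+$.
\end{propn}

\begin{proof}
Consider the subalgebras $B_k=S_k(U^-)$, $k=0,\ldots,N$. For $k\geqslant 1$ we have
$$
\te_{\mu^k}\in B_k,\qquad B_k\subset B_{k-1}\C[\te_{\mu^k}]\subset B_{k-1}\tilde U^+,\qquad f_{\mu^k}\in B_{k-1}.
$$
Indeed, $\te_{\mu^k}=S_k(f_{\al_k})$ by (\ref{T}), the inclusion is $S_{k-1}$ applied to Lemma \ref{onestep}, and $f_{\mu^k}=S_{k-1}(f_{\al_k})$. Hence left multiplication by $f_{\mu^k}^{n_k}\te_{\mu^k}^{\,n_k}$ takes $B_k\tilde U^+$ into $B_{k-1}\tilde U^+$. Starting from $1\in B_N\tilde U^+$, we arrive at $F_\nb\in B_0\tilde U^+=U^-\tilde U^+$.
\end{proof}

\section{Extremal twist and extremal projector}

Let $M$ be either $V$ or $V\tp Z$. For $\mu\in\Rm^+$ and a complex parameter $t$, the root factor $p_\mu(t)$ acts on a vector $x\in M$ of weight $\xi$ by the finite sum
\begin{equation}\label{root}
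p_\mu(t)x=\sum_{n\geqslant0}\frac{(-1)^nq_\mu^{n(t-1)}}{[n]_{q_\mu}!\prod_{i=1}^n[(\xi,\mu^\vee)+t+i]_{q_\mu}}\,f_\mu^ne_\mu^nx .
\end{equation}
The shifted extremal projector is the ordered product
$$
p_\g(\la)=p_{\mu^1}(t_1)\cdots p_{\mu^N}(t_N),\qquad t_k=\bigl(\la+\rho,(\mu^k)^\vee\bigr),\quad\la\in\h^*.
$$
At $\la=0$ this is the formula of \cite{AST,KT} for the extremal projector $p_\g$. For each $x\in M$, the function $\la\mapsto p_\g(\la)x$ is meromorphic with values in a finite dimensional space.

As in \cite{M2}, we say that $p_\g(\la_0)$ admits a regularization on a subspace $W\subset M$ if there is $\eta\in\h^*$ such that $t\mapsto p_\g(\la_0+t\eta)x$ is regular at $t=0$ for all $x\in W$. The value at $t=0$ is then denoted by $p_\g(\la_0)x$. We say that $p_\g$ admits a regularization on $W$ if $p_\g(0)$ does and all the values $p_\g x=p_\g(0)x$ are singular vectors.

\begin{propn}\label{two}
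For $v\in V$, $x\in V\tp Z$ and $u\in(V\tp Z)^+$, the following are identities of meromorphic functions of $\la$:
\begin{align}
\bar\dt\bigl(p_\g(\la)(v\tp1_Z)\bigr)&=p_\g(\la+\zt)v,\label{shift}\\
\langle p_\g(\la)x,u\rangle&=\langle x,u\rangle.\label{pair}
\end{align}
\end{propn}

\begin{proof}
Let $x\in M$ have weight $\xi$. From $e_\mu=-q^{h_\mu}\te_\mu$ we get $e_\mu^nx=(-1)^nq_\mu^{n(\xi,\mu^\vee)+n(n+1)}\te_\mu^{\,n}x$. So (\ref{root}) becomes
$$
p_\mu(t)x=\sum_{n\geqslant0}\frac{q_\mu^{n(s+n)}}{[n]_{q_\mu}!\prod_{i=1}^n[s+i]_{q_\mu}}\,f_\mu^n\te_\mu^{\,n}x,\qquad s=t+(\xi,\mu^\vee).
$$
The coefficients depend on $t$ and $\xi$ only through $s$. All root factors preserve weights, so multiplying them gives a finite sum
\begin{equation}\label{expand}
p_\g(\la)x=\sum_\nb c_\nb(\la+\xi)F_\nb x .
\end{equation}
Here the $c_\nb$ are scalar meromorphic functions on $\h^*$ that do not depend on $M$, and $c_{\mathbf 0}=1$.

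If $v$ has weight $\xi$, then $v\tp1_Z$ has weight $\xi+\zt$. By Proposition \ref{order} and (\ref{compress}),
$$
\bar\dt\bigl(p_\g(\la)(v\tp1_Z)\bigr)=\sum_\nb c_\nb(\la+\xi+\zt)F_\nb v=p_\g(\la+\zt)v,
$$
which proves (\ref{shift}). For $\nb\neq\mathbf 0$, the monomial $F_\nb$ begins with some $f_\mu\in\sum_{\al\in\Pi}f_\al U^-$. Since $\langle f_\al y,u\rangle=\langle y,\te_\al u\rangle=0$ for all $y\in V\tp Z$, only the term $\nb=\mathbf 0$ of (\ref{expand}) contributes to (\ref{pair}).
\end{proof}

Both identities apply a fixed linear map to the projector, so they survive regularization. Suppose that $W\subset V$ is any subspace such that $p_\g$ admits a regularization on $W\tp1_Z$. By (\ref{shift}) and Proposition \ref{param}, $p_\g(\zt)$ admits a regularization on $W$ along the same $\eta$, its values lie in $V^+_Z$, and
\begin{equation}\label{lift}
\dt\bigl(p_\g(\zt)w\bigr)=p_\g(w\tp1_Z),\qquad w\in W .
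\end{equation}
This is Proposition 3.1 of \cite{M2}. The next statement contains Theorem 3.2 of that paper.

\begin{thm}\label{main}
Suppose that $p_\g$ admits a regularization on ${}^+\!V_Z\tp1_Z$. Define
$$
\pi\colon{}^+\!V_Z\to(V\tp Z)^+,\quad\pi(v)=p_\g(v\tp1_Z),\qquad
\bar\theta_{V,Z}=\bar\dt\circ\pi\colon{}^+\!V_Z\to V^+_Z .
$$
Then $\bar\theta_{V,Z}$ is the regularized operator $p_\g(\zt)$, and it is the two-sided inverse of $\theta_{V,Z}$. The forms $\langle\theta_{V,Z}(\,\cdot\,),\cdot\,\rangle$ on $V^+_Z$ and $\langle\bar\theta_{V,Z}(\,\cdot\,),\cdot\,\rangle$ on ${}^+\!V_Z$ are the pull-backs of the canonical form under $\dt$ and $\pi$. Both are non-degenerate, and they are inverse to each other.
\end{thm}

\begin{proof}
We drop the subscripts of $\theta$ and $\bar\theta$. By (\ref{lift}), $\bar\theta=p_\g(\zt)$ and $\pi=\dt\circ\bar\theta$. For $v\in{}^+\!V_Z$ and $w\in V^+_Z$, identity (\ref{pair}) gives
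\begin{equation}\label{key}
\langle\dt(\bar\theta v),\dt(w)\rangle=\langle p_\g(v\tp1_Z),\dt(w)\rangle=\langle v\tp1_Z,\dt(w)\rangle=\langle v,w\rangle .
\end{equation}
By Proposition \ref{param} and symmetry of the canonical form, the left-hand side equals both $\langle\theta\bar\theta v,w\rangle$ and $\langle\theta w,\bar\theta v\rangle$. Recall that the pairing between ${}^+\!V_Z$ and $V^+_Z$ is non-degenerate. The first expression then gives $\theta\bar\theta=\id$. The second shows that $\theta w=0$ implies $w=0$. So $\theta$ is bijective with inverse $\bar\theta$, and the two forms are non-degenerate and mutually inverse.

The pull-back under $\dt$ was found in Proposition \ref{param}. Taking $w=\bar\theta v'$ with $v'\in{}^+\!V_Z$ in (\ref{key}) gives $\langle\pi(v),\pi(v')\rangle=\langle v,\bar\theta v'\rangle$, which identifies the pull-back under $\pi$.
\end{proof}

In particular, $\pi=\dt\circ\theta_{V,Z}^{-1}$ is the same for all directions $\eta$ that regularize $p_\g$ on ${}^+\!V_Z\tp1_Z$.

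\subsection{On complete reducibility}

Theorem \ref{main} and the criterion of \cite{M1} give the following consequence, whose proof we spell out.

\begin{corollary}
If $p_\g$ admits a regularization on ${}^+\!V_Z\tp1_Z$, then $V\tp Z$ is completely reducible.
\end{corollary}

\begin{proof}
Put $M=V\tp Z$ and $M'=\sum_{\al\in\Pi}f_\al M$. The orthogonal complement of $M'$ is $M^+=(V\tp Z)^+$, and the form is non-degenerate on $M^+$ by Theorem \ref{main}. Weight spaces are finite dimensional, so $M=M^+\oplus M'$. Since the weights are bounded from above, it follows that $M=U^-M^+$.

Let $u\in M^+$ be a weight vector. A non-zero proper submodule of $U^-u$ would contain a non-zero singular vector of weight lower than that of $u$. Such a vector would lie in $M^+\cap M'=0$. Therefore $M$ is a sum of irreducible modules.
\end{proof}

Thus, once the regularization is established, no determinant remains to be computed. Degeneration of the form can only appear as a failure of regularization.

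For example, let $\g=\mathfrak{sl}(2)$ with $(\al,\al)=2$. Regard the highest weights $\nu$ of $V$ and $\zt$ of $Z$ as numbers, and assume $[\nu]_q[\zt]_q\neq0$. The vector $v=f_\al1_V$ lies in $V^+_Z$, and we may choose ${}^+\!V_Z=V^+_Z$. Formulas (\ref{twist}) and (\ref{root}) give
$$
\theta_{V,Z}(v)=q^{\nu}\frac{[\nu+\zt]_q}{[\zt]_q}\,v,\qquad
p_\g(\zt)v=q^{-\nu}\frac{[\zt]_q}{[\nu+\zt]_q}\,v .
$$
The twist kills $v$ exactly when the projector has a pole on it.

\end{document}
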